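# Taxis of cargo-carrying microswimmers in activity waves of arbitrary speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Traveling patterns of activity can steer microswimmers, and the loads attached to them, without external forces. The existing theories of loaded swimmers and active polymers describe either slow waves or fast ones. They do not cover the range in between, where a lightly loaded swimmer switches from upstream to downstream motion. Here we determine the drift of an arbitrary harmonic network of active and passive beads in a long wave of any speed, amplitude and smooth shape. We prove that the drift is the sum of a slow-wave term and a fast-wave term, with an error of third order in the wavenumber that is uniform in the wave speed. This gives a closed expression for the speed at which taxis reverses, which is independent of temperature and wavelength. The threshold cargo is therefore not fixed, but decreases to zero as the wave becomes faster. Chirality can invert the reversal. Finally, we show that the order of the error is optimal, by calculating the ratchet drift that a cargo induces in a static activity landscape.

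## Introduction

Self-propelled particles convert energy from their surroundings into motion [1], which makes them natural carriers for microscopic loads [2]. When their speed is controlled by light, a moving illumination pattern can give this motion a direction [3]. To use such patterns, one needs to know which way a carrier will go for a given load and a given pattern speed.

A single swimmer drifts against slow activity waves and along fast ones [4]. Maggi *et al.* [5] derived both limits for an athermal particle and solved the one-dimensional run-and-tumble model in a square wave. Weak activity was treated by linear response in ref. [6], and delayed responses have been considered recently [7].

A cargo changes this picture, because it can make the swimmer accumulate where the activity is high [8]. Muzzeddu, Roldán, Gambassi and Sharma [9] studied an active-passive dimer in a traveling wave by means of two different closures. For slow waves they found that the drift changes sign at a threshold $q_{\rm th}$ of the cargo friction. For fast waves, at lowest order in the activity, they found a drift along the wave for every cargo. Valecha, Sommer and Sharma [10] extended the slow-wave theory to active polymers, whose accumulation in static fields had been described in ref. [11]. Dinelli and Muzzeddu [12] gave a general multiscale theory of active polymers in spatially varying activity, at leading order in the gradients. None of these works provides an error estimate, or the wave speed at which a loaded swimmer turns around.

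In this paper we derive one expression for the drift that holds at all wave speeds, and we bound its error rigorously. We then use it to determine the direction of taxis as a function of the wave speed and of the structure of the molecule. The proofs are given in the Supplementary Material (SM). They use perturbed test functions [13,14], the method that also underlies ref. [12]. The additional step is to keep the motion of the wave inside the unperturbed operator and to invert that operator uniformly in the wave frequency.

## The model

We consider $N$ beads in $d$ dimensions with frictions $\gamma_i$. They are joined into a connected network by springs of zero rest length and stiffness $\kappa_{ij}=\kappa_{ji}\ge0$. The activity at coordinate $x$ along the wave is $v(k(x-v_wt))$. The profile $v$ is smooth, non-negative, non-constant and $2\pi$-periodic. The wave has speed $v_w\ge0$, wavenumber $k$ and frequency $\omega=kv_w$. The coordinates along the wave obey the closed equations

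$$
\dot x_i=-(Mx)_i+v\big(k(x_i-v_wt)\big)\,\eta_i+\sqrt{2D_i}\,\xi_i . \tag{1}
$$

Here $(Mx)_i=\gamma_i^{-1}\sum_j\kappa_{ij}(x_i-x_j)$, $D_i=k_{\rm B}T/\gamma_i$, and the $\xi_i$ are independent unit white noises.

A passive bead has $\eta_i=0$. The other $\eta_i$ are components of a stationary Feller Markov process $\zeta$, which has finite moments and is independent of the $\xi_i$. We assume that its generator $\mathcal G$ has two properties:

1. It commutes with the reflection $\zeta\to-\zeta$.
2. It maps polynomials to polynomials without raising their degree, and $e^{t\mathcal G}$ relaxes each polynomial exponentially to its mean.

These properties hold for active Ornstein-Uhlenbeck particles (AOUPs), active Brownian particles (ABPs), run-and-tumble particles (RTPs) and planar chiral ABPs.

Let $w_i=\gamma_i/\sum_j\gamma_j$. The centre of friction $X=\sum_iw_ix_i$ has thermal diffusivity $D_0=k_{\rm B}T/\sum_j\gamma_j$. The drift $v_d$ is its mean velocity in a state that is stationary in the frame of the wave.

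The molecule enters our results through two functions, built from the correlations $C_{ij}(t)=\langle\eta_i(t)\eta_j(0)\rangle$:

$$
C(t)=\sum_{i,j}w_iw_jC_{ij}(t),\qquad S(t)=\sum_{i,j}w_i\,(e^{-Mt})_{ij}\,C_{ij}(t). \tag{2}
$$

From them we define

$$
\alpha=\int_0^\infty\! C\,dt,\qquad \epsilon=2-\frac1\alpha\int_0^\infty\! S\,dt,\qquad \beta=\int_0^\infty\! t\,S\,dt,\qquad D(\theta)=D_0+\alpha v^2(\theta). \tag{3}
$$

We assume that $\alpha>0$ and that $D(\theta)>0$ everywhere, so that $v$ may vanish only if $T>0$. The quantities $D$ and $\epsilon$ are the effective diffusivity and the tactic coupling of refs. [9,10]. One always has $\epsilon\le1$ (sec. 3 of SM).

We call a molecule *standard* if $C_{ij}(t)=\delta_{ij}\sigma_i^2e^{-t/\tau}$, as for independent achiral swimmers with a common persistence time. Let $\mu_n>0$ be the non-zero eigenvalues of $M$ and let $U^2=\sum_iw_i^2\sigma_i^2$. A standard molecule has

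$$
S(t)=U^2e^{-t/\tau}\Big(1+\sum_nr_ne^{-\mu_nt}\Big),\qquad r_n\ge0. \tag{4}
$$

In terms of $P_m=\sum_nr_n(1+\mu_n\tau)^{-m}$, its parameters are

$$
\alpha=U^2\tau,\qquad \epsilon=1-P_1,\qquad \beta=U^2\tau^2(1+P_2).
$$

The polymers of ref. [10] have $U^2=1/(dN)$ and $r_n=1$. The dimer of ref. [9] consists of a carrier of friction $\gamma$ and a cargo of friction $q\gamma$, joined by a spring of stiffness $\kappa$. It has one internal mode, with

$$
U^2=\frac1{d(1+q)^2},\qquad r_1=q,\qquad \mu=\frac{(1+q)\kappa}{q\gamma},\qquad p\equiv P_1=\frac q{1+\mu\tau}. \tag{5}
$$

Its threshold $q_{\rm th}$ is defined by $p=1$.

Lengths and times are measured in fixed microscopic units, such as the persistence length and time, so that long waves have $k\ll1$. An overbar denotes the average over one period in $\theta$, and a prime denotes $d/d\theta$.

## Transport properties for arbitrary wave speed

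Our main result, proved in secs. 1 and 2 of SM, is the following. *There is a constant $K_0$, depending only on the molecule, the temperature and the profile $v$, such that for all $0<k\le1$, all $v_w\ge0$ and every stationary state,*

$$
\boxed{\;\big|v_d-v_{\rm slow}-v_{\rm fast}\big|\le\frac{K_0\,k^3}{1+kv_w}\;} \tag{6}
$$

The two terms are explicit. Introduce the coordinate $\ell(\theta)=\int_0^\theta d\theta_1/D(\theta_1)$ and regard $D$ as a function of $\ell$, with period $\ell_0=\ell(2\pi)$. Then

$$
v_{\rm slow}=v_w-\frac{k}{\int_0^\infty e^{-v_wt/k}H(t)\,dt},\qquad H(t)=\frac1{2\pi}\int_0^{\ell_0}\!D(\ell)^{1-\epsilon/2}D(\ell-t)^{\epsilon/2}\,d\ell, \tag{7}
$$

with $v_{\rm slow}=0$ at $v_w=0$. In terms of the Fourier coefficients $\hat v_n=\overline{v\,e^{-in\theta}}$, the second term is

$$
v_{\rm fast}=2k\sum_{n\ge1}n\,|\hat v_n|^2\int_0^\infty S(t)\sin(n\omega t)\,dt. \tag{8}
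$$

Each term was known in special cases. Equation (7) is a rewriting of the drift predicted by the drift-diffusion equation of refs. [9,10]. Equation (8) is a Stokes drift, analogous to that of Brownian particles and dumbbells in traveling force fields [15]. For the dimer in the wave $v=v_0(1+\sin\theta)$ it reads

$$
v_{\rm fast}=\frac{U^2v_0^2\tau^2k^2v_w}{2}\left[\frac1{1+\omega^2\tau^2}+\frac q{(1+\mu\tau)^2+\omega^2\tau^2}\right],
$$

which for $d=1$ is the long-wave form of eq. (18) of ref. [9].

Equation (6) shows that the two terms *add*, at every wave speed and without any assumption of weak activity. It also shows that swimmers with the same $C_{ij}$ have the same drift up to $O(k^3)$, however fast the wave.

For a standard molecule with $\epsilon\neq0$, the two terms have magnitudes

$$
|v_{\rm slow}|\asymp\frac{k^2v_w}{k^2+v_w^2},\qquad v_{\rm fast}\asymp\frac{k^2v_w}{1+k^2v_w^2}, \tag{9}
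$$

where $\asymp$ means that the ratio lies between two positive constants. They reach values of order $k$ at $v_w\sim k$ and $v_w\sim1/k$, respectively. When the wave is about as fast as the swimmer, both are of order $k^2$. Either term alone then has a relative error of order one, while the error of their sum is smaller by a factor $k$.

Moreover, $v_{\rm slow}$ has the sign of $-\epsilon$ for every $v_w>0$, every temperature and every profile (sec. 3 of SM). In ref. [9] this rule was stated for small thermal diffusivity.

## Transport properties for intermediate activity waves

For $v_w$ in any compact subset of $(0,\infty)$, eq. (6) reduces to

$$
v_d=k^2\,\overline{v'^2}\left[\beta\,v_w-\epsilon(2-\epsilon)\,\frac{\alpha^2v_g^2}{v_w}\right]+O(k^3),\qquad v_g^2=\frac{\overline{v^2v'^2}}{\overline{v'^2}}. \tag{10}
$$

The speed $v_g$ is the root-mean-square activity, weighted by the squared slope of the wave. For a standard molecule with $\epsilon>0$, the bracket vanishes at the *reversal speed*

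$$
\boxed{\;v_*=U\,v_g\sqrt{\frac{1-P_1^2}{1+P_2}}\;} \tag{11}
$$

This speed depends neither on the temperature nor on the wavelength.

Because eq. (6) is uniform, it also fixes the sign of the drift outside this range. In sec. 3 of SM we prove the following. *For every standard molecule, temperature and profile there are constants $K$ and $k_0>0$ such that, for $k\le k_0$:*

- *if $\epsilon>0$, then $v_d<0$ for $Kk^3\le v_w\le v_*-Kk$, and $v_d>0$ for all $v_w\ge v_*+Kk$;*
- *if $\epsilon=0$, then $v_d>0$ for all $v_w\ge Kk$;*
- *if $\epsilon<0$, then $v_d>0$ for all $v_w\ge Kk^3$.*

Equation (11) implies $v_*\le Uv_g<U\max v$. The last quantity is the root-mean-square speed that propulsion gives to the centre of friction at a crest. Accordingly, no standard molecule moves upstream in a sufficiently long wave that exceeds this speed. For $N$ identical swimmers the bound is $\max v/\sqrt{dN}$, whatever the architecture.

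For the dimer, eq. (11) becomes

$$
v_*(q)=\frac{v_g}{\sqrt d\,(1+q)}\sqrt{\frac{1-p^2}{1+p^2/q}}\,. \tag{12}
$$

By eq. (5), both $p/q$ and $p$ increase with $q$. Hence $v_*(q)$ decreases strictly from $v_g/\sqrt d$ at $q=0$ to zero at $q=q_{\rm th}$. A long wave with $0<v_w<v_g/\sqrt d$ therefore separates upstream from downstream cargoes at the unique solution of $v_*(q)=v_w$.

The threshold $q_{\rm th}$ of ref. [9] is the endpoint $v_w\to0$ of this transition line. At $q=q_{\rm th}$ the slow-wave theory predicts no drift, whereas eq. (10) gives the positive value $k^2\beta\,\overline{v'^2}\,v_w+O(k^3)$.

As an example, the wave $v=v_0(1+\sin\theta)$ has $v_g^2=5v_0^2/4$. For the light cargo of ref. [9], with $q=1$ and $\kappa\tau/\gamma=1/2$, we find $v_*=v_0\sqrt{3/(16d)}$. This is about $0.31\,v_0$ in two dimensions. The reversal thus lies well inside the range $v_w<v_0$ that was assigned to the slow-wave theory, in which that theory predicts only upstream motion.

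Equation (10) also applies to chiral carriers, whose accumulation in static fields was studied in ref. [16]. For a planar dimer whose carrier rotates with angular velocity $\Omega$, both $C(t)$ and $S(t)$ acquire a factor $\cos\Omega t$. With $a=\Omega\tau$ and $m=1+\mu\tau$, one finds

$$
\epsilon=1-\frac{qm(1+a^2)}{m^2+a^2},\qquad \frac{\beta}{U^2\tau^2}=\frac{1-a^2}{(1+a^2)^2}+q\,\frac{m^2-a^2}{(m^2+a^2)^2}. \tag{13}
$$

If $q\ge1$ and $a>m$, then $\beta<0$. In addition $\epsilon<0$, because $m(1+a^2)-m^2-a^2=(m-1)(a^2-m)>0$.

The reversal is then *inverted*: the dimer follows the wave below the speed $\alpha v_g\sqrt{\epsilon(2-\epsilon)/\beta}$ and moves against it above. At large $\omega$, eq. (8) gives $v_{\rm fast}\simeq S(0)(\overline{v^2}-\overline v^{\,2})/v_w>0$. In a long wave, this dimer therefore changes direction at least twice as $v_w$ grows.

## Transport properties for static activity

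At $v_w=0$ both terms in eq. (6) vanish, and any remaining drift is a ratchet effect. A single swimmer is not rectified by a static one-dimensional activity landscape [17], although interacting swimmers can be [18,19]. We find that one passive cargo is enough.

Consider the dimer at $T=0$ with $v>0$, and let the carrier be an achiral AOUP, ABP or RTP. In sec. 4 of SM we prove that

$$
v_d=(k\tau)^3U^4\,\frac{p(1+p)}{1+\mu\tau}\,\big[(1+p)G_1-2qG_2\big]\;\frac{\overline{v'^3/v}}{\overline{v^{\,p-1}}\;\overline{v^{-p-1}}}+O(k^4), \tag{14}
$$

where

$$
G_n=\frac1\tau\int_0^\infty e^{-n\mu t}\,\frac{\langle\eta^2(t)\eta^2(0)\rangle}{\langle\eta^2\rangle^2}\,dt .
$$

The ratio in the integrand is $1+2e^{-2t/\tau}$ for an AOUP and $1+\frac12e^{-4t/\tau}$ for a planar ABP. At $q=1$ and $\mu\tau=1$, the square bracket in eq. (14) equals $1/2$ and $29/60$, respectively. The shape factor is also non-zero in general. For instance, $v=v_0[1+\delta(\sin\theta+\sin2\theta)]$ has $\overline{v'^3/v}=\frac32v_0^2\delta^3+O(\delta^4)$.

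Consequently, the power $k^3$ in eq. (6) cannot be improved. This is also the order at which the equivalence between AOUPs and ABPs ends. No formula that involves the propulsion only through $C_{ij}$ can have a uniformly smaller order of error.

## Discussion

The slow-wave and fast-wave theories of tactic transport turn out to be two terms of a single expression. Their competition replaces the fixed threshold cargo by a transition line in the plane of cargo friction and wave speed. In practice, the wave speed can place the sorting threshold anywhere below $q_{\rm th}$ without any change to the carrier or the linker. The price is a small drift, of order $k^2$, in this range of speeds. Since eq. (11) contains neither temperature nor wavelength, it should be well suited to tests with light-controlled swimmers.

Our results concern smooth, long waves and harmonic bonds. They complement the weak-activity formula of ref. [9], which does not require a long wavelength. The constants in our bounds are not evaluated, and they may grow with the size of the molecule or as $\min D\to0$. We locate the reversal within a window of width $O(k)$, but we do not prove that the drift has only one zero inside it. Anharmonic linkers and hydrodynamic interactions remain to be studied.

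# Supplementary Material

Throughout, $b=1-\epsilon/2$ and $s=v_w/k=\omega/k^2$. Brackets $\langle\cdot\rangle$ denote the stationary average of the full dynamics, and $\langle\cdot\rangle_\zeta$ the average over $\zeta$ alone.

## 1. Eliminating the internal variables

In this section we reduce stationary averages to averages of functions of the phase, with errors that are uniform in $\omega$.

Let $\theta=k(X-v_wt)$ modulo $2\pi$, and let $y_i=x_i-X$. The vector $y$ lies in the hyperplane $\sum_iw_iy_i=0$, on which $e^{-Mt}$ decays exponentially. Define

$$
a_i=v(\theta+ky_i)\,\eta_i,\qquad u=\sum_iw_ia_i,\qquad \eta_c=\sum_iw_i\eta_i .
$$

The spring forces cancel in $\dot X$, so that $v_d=\langle u\rangle$. The generator of $(\theta,y,\zeta)$ is

$$
\mathcal L=(-\omega+ku)\,\partial_\theta+k^2D_0\,\partial_\theta^2+\sum_i\big[a_i-u-(My)_i\big]\partial_{y_i}+\Delta+\mathcal G, \tag{S1}
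$$

where $\Delta=\sum_{ij}(D_i\delta_{ij}-D_0)\partial_{y_i}\partial_{y_j}$. There is no mixed derivative in $\theta$ and $y$, because $w_iD_i=D_0$.

The process $y$ is the convolution of $e^{-Mt}$ with a Gaussian white noise and with a forcing bounded by a constant times $|\zeta|$. Its moments at long times are therefore bounded uniformly in $k$ and $\omega$. A stationary state exists by the Krylov-Bogoliubov argument, and we fix any such state. It satisfies $\langle\mathcal LF\rangle=0$ for all the test functions used below, which grow at most polynomially.

Consider functions $F(\theta,y,\zeta)$ that are polynomials in $(y,\zeta)$ with smooth periodic coefficients. We call a family of them *bounded* if the degree is bounded and each $\theta$-derivative of the coefficients is bounded uniformly in $k$ and $\omega$. All $O(\cdot)$ estimates in secs. 1 and 2 are uniform over such families. *Even* and *odd* refer to the reflection $(y,\zeta)\to(-y,-\zeta)$.

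Taylor expansion of $v(\theta+ky_i)$ gives, for bounded $F$,

$$
\mathcal LF=\mathcal L_0F+k\mathcal L_1F+k^2\mathcal L_2F+O(k^3),
$$

where the remainder is at most $k^3$ times a fixed polynomial in $|y|$ and $|\zeta|$. The first two operators are

$$
\begin{aligned}
\mathcal L_0&=-\omega\partial_\theta+\mathcal A+\mathcal N,\\
\mathcal A&=-(My)\cdot\nabla_y+\mathcal G,\qquad \mathcal N=v(\theta)\sum_i(\eta_i-\eta_c)\partial_{y_i}+\Delta,\\
\mathcal L_1&=v\,\eta_c\,\partial_\theta+v'\sum_i\Big(y_i\eta_i-\sum_jw_jy_j\eta_j\Big)\partial_{y_i}.
\end{aligned} \tag{S2}
$$

Only $\mathcal L_0$ depends on $\omega$. The operators $\mathcal L_0$ and $\mathcal L_2$ preserve parity, while $\mathcal L_1$ reverses it.

We now invert $\mathcal L_0$. Let $\Pi_0F=\langle F(\theta,0,\zeta)\rangle_\zeta$, and define

$$
(\mathcal RF)(\theta)=\int_0^\infty e^{t\mathcal A}(1-\Pi_0)F(\theta-\omega t)\,dt. \tag{S3}
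$$

The semigroup $e^{t\mathcal A}$ replaces $y$ by $e^{-Mt}y$ and applies $e^{t\mathcal G}$. It therefore decays exponentially on the polynomials of given degree that are annihilated by $\Pi_0$. The frequency enters eq. (S3) only through a translation, so $\mathcal R$ maps bounded families to bounded families, *uniformly in $\omega$*. Differentiating the integrand with respect to $t$ shows that $(-\omega\partial_\theta+\mathcal A)\mathcal R=\Pi_0-1$.

The operator $\mathcal R$ does not raise the degree in $y$, and $\mathcal N$ lowers it. The sums

$$
\mathcal K=\mathcal R\sum_{j\ge0}(\mathcal{NR})^j,\qquad \Pi=\Pi_0\sum_{j\ge0}(\mathcal{NR})^j
$$

are thus finite, and a telescopic cancellation gives

$$
\mathcal L_0\mathcal KF=\Pi F-F. \tag{S4}
$$

Both $\mathcal K$ and $\Pi$ preserve boundedness and parity. Since $\Pi F$ depends only on $\theta$, it vanishes for odd $F$.

Combining eq. (S4) with $\langle\mathcal L\mathcal KF\rangle=0$ yields

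$$
\langle F\rangle=\langle\Pi F\rangle+k\langle\mathcal L_1\mathcal KF\rangle+k^2\langle\mathcal L_2\mathcal KF\rangle+O(k^3). \tag{S5}
$$

We use this identity three times:

- For odd $F$, it gives $\langle F\rangle=O(k)$.
- For even $F$, the function $\mathcal L_1\mathcal KF$ is odd. Hence $\langle F\rangle=\langle\Pi F\rangle+O(k^2)$.
- For odd $F$, the function $\mathcal L_1\mathcal KF$ is even and $\mathcal L_2\mathcal KF$ is odd. The first two estimates then give $\langle F\rangle=k\langle\Pi\mathcal L_1\mathcal KF\rangle+O(k^3)$.

Accordingly, if $F_0$ and $F_2$ are odd, $F_1$ is even, and all three are bounded, then

$$
\langle F_0+kF_1+k^2F_2\rangle=k\,\big\langle\Pi(\mathcal L_1\mathcal KF_0+F_1)\big\rangle+O(k^3). \tag{S6}
$$

We apply this to the Taylor expansion of $u\,h(\theta)$, with $h$ bounded. Here $F_0=vh\,\eta_c$ and $F_1=v'h\sum_iw_iy_i\eta_i$. The function

$$
\mathcal KF_0=\int_0^\infty(vh)(\theta-\omega t)\,e^{t\mathcal G}\eta_c\,dt
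$$

does not depend on $y$. Using $\langle\eta_j\,e^{t\mathcal G}\eta_i\rangle_\zeta=C_{ij}(t)$, we obtain

$$
\Pi\mathcal L_1\mathcal KF_0=v(\theta)\int_0^\infty C(t)\,(vh)'(\theta-\omega t)\,dt .
$$

Next, $\Pi_0F_1=0$ and

$$
\mathcal RF_1=\int_0^\infty(v'h)(\theta-\omega t)\sum_iw_i\,(e^{-Mt}y)_i\,e^{t\mathcal G}\eta_i\,dt
$$

is linear in $y$. Because $e^{-Mt}$ leaves constant vectors unchanged,

$$
\Pi F_1=\Pi_0\mathcal{NR}F_1=v(\theta)\int_0^\infty[S(t)-C(t)]\,(v'h)(\theta-\omega t)\,dt .
$$

Adding the two contributions, we find

$$
\langle uh\rangle=k\langle\mathcal B_\omega h\rangle+O(k^3), \tag{S7}
$$

where

$$
\mathcal B_\omega h=v(\theta)\int_0^\infty\big[S(t)\,(v'h)(\theta-\omega t)+C(t)\,(vh')(\theta-\omega t)\big]\,dt .
$$

By eq. (3), $\mathcal B_0h=bD'h+\alpha v^2h'$. Since $S$ and $C$ decay exponentially, both $\mathcal B_\omega h$ and $(\mathcal B_\omega-\mathcal B_0)h/\omega$ are bounded families.

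## 2. Uniform estimate of the drift

In this section we prove eq. (6). Let $\rho_s$ be the stationary probability density on the circle of the generator $D\partial_\theta^2+(bD'-s)\partial_\theta$. We write $\rho_s[g]=\int_0^{2\pi}\rho_s\,g\,d\theta$.

For a bounded family $g(\theta)$, the Fredholm alternative provides a unique periodic $h$ such that

$$
Dh'+(bD'-s)h=g-\rho_s[g],\qquad \overline h=0. \tag{S8}
$$

We first show that $(1+s)h$ is bounded. On a compact interval of $s$, this follows because the linear problem for the pair $(h,\rho_s[g])$ is invertible and depends continuously on $s$.

For large $s$, differentiate eq. (S8) $j$ times and evaluate it at a maximum of $|h^{(j)}|$, where $h^{(j+1)}=0$. The coefficient of $h^{(j)}$ is $(b+j)D'-s$. The remaining terms contain only $g^{(j)}$, lower derivatives of $h$ and, for $j=0$, the number $\rho_s[g]$, whose modulus is at most $\max|g|$. Induction on $j$ gives $h^{(j)}=O(1/s)$, as required.

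Averaging eq. (S8) over a period and integrating by parts, we also obtain

$$
\rho_s[g]=\overline g+(1-b)\,\overline{D'h}=\overline g+O\big((1+s)^{-1}\big). \tag{S9}
$$

We can now identify the distribution of the phase. A bounded function $h$ with $\overline h=0$ is the derivative of a periodic function $f$, and

$$
0=\langle\mathcal Lf\rangle=-\omega\langle h\rangle+k\langle uh\rangle+k^2D_0\langle h'\rangle .
$$

We insert eq. (S7), divide by $k^2$ and replace $\mathcal B_\omega$ by $\mathcal B_0$ at the cost of an error $O(\omega)$. This gives

$$
\langle Dh'+(bD'-s)h\rangle=O(k^2+\omega)=O\big(k^2(1+s)\big).
$$

Applying this to $1+s$ times the solution of eq. (S8), we conclude that

$$
\langle g\rangle=\rho_s[g]+O(k^2)\qquad\text{uniformly in }v_w\ge0. \tag{S10}
$$

Equations (S7) and (S10) give $v_d=k\,\rho_s[\mathcal B_\omega1]+O(k^3)$. Write $\mathcal B_\omega1=bD'+\omega g_\omega$, with $g_\omega$ bounded. Since $\overline{D'}=0$ and $\omega/(1+s)\le k^2$, eq. (S9) implies $\rho_s[\omega g_\omega]=\overline{\mathcal B_\omega1}+O(k^2)$. Therefore

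$$
v_d=k\,\rho_s[bD']+k\,\overline{\mathcal B_\omega1}+O(k^3). \tag{S11}
$$

The second term is $v_{\rm fast}$, because

$$
\overline{v(\theta)\,v'(\theta-\omega t)}=2\sum_{n\ge1}n|\hat v_n|^2\sin(n\omega t).
$$

The first term is $v_{\rm slow}$. To see this, consider the constant flux $J=(bD'-s)\rho_s-(D\rho_s)'$. Integration over a period gives $\rho_s[bD']=s+2\pi J$. Setting $\rho_s=D^{b-1}\psi$ turns the definition of $J$ into $d\psi/d\ell+s\psi=-JD^{1-b}$. For $s>0$ its periodic solution is

$$
\psi(\ell)=-J\int_0^\infty e^{-st}D(\ell-t)^{1-b}\,dt .
$$

The normalization $\int_0^{\ell_0}D^b\psi\,d\ell=1$ reads $-2\pi J\int_0^\infty e^{-st}H(t)\,dt=1$, which yields eq. (7). For $s=0$ one has $J=0$ and $\rho_0\propto D^{b-1}$. This proves eq. (6) for $\omega\le1$.

It remains to gain a factor $1/\omega$ when $\omega\ge1$. Let $\Phi$ be periodic with $\Phi'=v-\overline v$, and let $\theta_i=\theta+ky_i$. Since $\langle\eta_i\rangle=0$, we have $v_d=\sum_iw_i\langle\Phi'(\theta_i)\eta_i\rangle$. The identities $\langle\mathcal L[\Phi(\theta_i)\eta_i]\rangle=0$ then give the exact relation

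$$
\omega v_d=\sum_iw_i\Big\langle\Phi(\theta_i)\,\mathcal G\eta_i+k\,\Phi'(\theta_i)\big[a_i-(My)_i\big]\eta_i+k^2D_i\,\Phi''(\theta_i)\,\eta_i\Big\rangle .
$$

The Taylor expansion in $k$ of the observable on the right has the parities required in eq. (S6). Hence $\omega v_d=k\langle W_\omega\rangle+O(k^3)$, where $W_\omega(\theta)$ is a bounded family that does not depend on $k$. Since $s\ge k^{-2}$, eqs. (S9) and (S10) give

$$
v_d=\frac k\omega\,\overline{W_\omega}+O(k^3/\omega). \tag{S12}
$$

Equation (S9) also gives $v_{\rm slow}=O(k/s)=O(k^3/\omega)$. Comparing eqs. (S11) and (S12) as $k\to0$ at fixed $\omega$ shows that $\overline{W_\omega}/\omega=\overline{\mathcal B_\omega1}$. The first term in eq. (S12) is thus exactly $v_{\rm fast}$, which completes the proof of eq. (6).

## 3. Direction of the drift

In this section we derive eqs. (4), (9) and (10), and the three sign statements of the main text.

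The matrix $M$ is self-adjoint for the scalar product with weights $w_i$. Let $\varphi_n$ be its orthonormal eigenvectors with eigenvalues $\mu_n>0$, and let $\eta^{(n)}=\sum_iw_i\varphi_{n,i}\eta_i$. Then

$$
S(t)=C(t)+\sum_ne^{-\mu_nt}\langle\eta^{(n)}(t)\,\eta^{(n)}(0)\rangle .
$$

For a standard molecule this is eq. (4), with $r_n=U^{-2}\sum_iw_i^2\varphi_{n,i}^2\sigma_i^2$. In general, the Laplace transform of a stationary autocorrelation function is non-negative. Therefore $\int_0^\infty S\,dt\ge\alpha$, that is, $\epsilon\le1$ and $b\ge1/2$.

The sign of $v_{\rm slow}$ follows from convexity, in the same spirit as the Schwarz inequality used for a single particle at small $v_w$ in ref. [5]. For positive $A\ne B$,

$$
A^bB^{1-b}-bA-(1-b)B
$$

is negative if $0<b<1$ and positive if $b>1$. Take $A=D(\ell)$ and $B=D(\ell-t)$, integrate over a period, and use $\int_0^{\ell_0}D\,d\ell=2\pi$. For $\epsilon\ne0$, this shows that $H(t)-1$ has the sign of $-\epsilon$, except when $t$ is a period of $D$. For $\epsilon=0$ one has $H\equiv1$.

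By eq. (7),

$$
\frac{v_{\rm slow}}{v_w}=1-\Big[s\int_0^\infty e^{-st}H(t)\,dt\Big]^{-1}.
$$

This ratio depends only on $s$ and has the sign of $-\epsilon$. As $s\to0$ the square bracket tends to the mean of $H$, so the ratio has a non-zero limit when $\epsilon\ne0$.

For large $s$, eq. (S8) with $g=D'$ gives $h=-D'/s+O(s^{-2})$. Equation (S9) then yields

$$
v_{\rm slow}=\frac{k\,b(b-1)\,\overline{D'^2}}{s}+O(k/s^2)=-\frac{k^2\epsilon(2-\epsilon)\,\alpha^2\,\overline{v^2v'^2}}{v_w}+O(k^3/v_w^2). \tag{S13}
$$

Expanding the sine in eq. (8) gives $v_{\rm fast}=k^2\beta\,\overline{v'^2}\,v_w+O(k^4v_w^3)$. These two expansions and eq. (6) prove eq. (10).

For $\epsilon\neq0$, the function $(1+s^2)|v_{\rm slow}|/v_w$ is positive and continuous, with positive limits at $s=0$ and $s=\infty$. This proves the first estimate in eq. (9). For a standard molecule, every integral in eq. (8) is a positive combination of terms $n\omega/(\nu^2+n^2\omega^2)$, with finitely many rates $\nu>0$. This proves the second estimate, for any $\epsilon$.

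Let $\mathcal E=|v_d-v_{\rm slow}-v_{\rm fast}|$. Equations (6) and (9) imply

$$
\frac{\mathcal E}{v_{\rm fast}}=O\Big(\frac k{v_w}+k^2\Big),\qquad
\frac{\mathcal E}{|v_{\rm slow}|}=O\Big(\frac{k^3}{v_w}+kv_w\Big),\qquad
\frac{v_{\rm fast}}{|v_{\rm slow}|}\asymp\frac{k^2+v_w^2}{1+k^2v_w^2},
$$

where the last two relations require $\epsilon\ne0$. We now take $K$ large and $k$ small.

- If $\epsilon=0$, then $v_{\rm slow}=0$, and $v_{\rm fast}>\mathcal E$ for $v_w\ge Kk$.
- If $\epsilon<0$, both terms are positive. The slow one exceeds $\mathcal E$ for $Kk^3\le v_w\le1$, and the fast one does so for $v_w\ge1$.
- If $\epsilon>0$, fix a sufficiently small $\delta>0$. For $Kk^3\le v_w\le\delta$ we have $|v_{\rm slow}|>v_{\rm fast}+\mathcal E$, and so $v_d<0$. For $v_w\ge1/\delta$ we have $v_{\rm fast}>|v_{\rm slow}|+\mathcal E$, and so $v_d>0$. In between, eq. (10) reads $v_d=k^2\beta\,\overline{v'^2}\,(v_w-v_*^2/v_w)+O(k^3)$. This has the sign of $v_w-v_*$ whenever $|v_w-v_*|\ge Kk$.

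## 4. Static activity landscapes

In this section we prove eq. (14). We set $\tau=1$ and write $\hat\eta=\eta/\langle\eta^2\rangle^{1/2}$, $V=Uv$, $z=ky_1$ and $c_n=1/(1+n\mu)$, so that $p=qc_1$. For the carriers considered, $\mathcal G$ is self-adjoint with respect to the stationary law of $\zeta$, and $\mathcal G\hat\eta=-\hat\eta$.

At $T=0$ and $\omega=0$, eq. (S1) becomes

$$
\mathcal L=\mathcal L_a+k\mathcal L_b,\qquad \mathcal L_a=-\mu z\partial_z+\mathcal G,\qquad \mathcal L_b=\hat\eta\,V(\theta+z)\,(\partial_\theta+q\partial_z).
$$

We work with formal power series in $z$. Let $\mathcal K_a$ first apply $1-\Pi_0$, and then act on the coefficient of $z^n$ as $(n\mu-\mathcal G)^{-1}$. It satisfies $\mathcal L_a\mathcal K_a=\Pi_0-1$.

Choose $f$ with $f'=V^{-1-p}$, and define

$$
\psi_j=(\mathcal K_a\mathcal L_b)^jf,\qquad F=\sum_{j=0}^4k^j\psi_j .
$$

The terms $\Pi_0\mathcal L_b\psi_0$ and $\Pi_0\mathcal L_b\psi_2$ vanish by the symmetry $\zeta\to-\zeta$. Hence

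$$
\mathcal LF=k^2\,\Pi_0\mathcal L_b\psi_1+k^4\,\Pi_0\mathcal L_b\psi_3+k^5\mathcal L_b\psi_4 .
$$

To turn this formal identity into an estimate, we discard from $F$ all monomials $k^jz^n$ with $j+n\ge5$. The operator $\mathcal L$ never lowers $j+n$, and $\langle|z|^n\rangle=O(k^n)$. The truncation and the Taylor remainders of $V$ therefore contribute $O(k^5)$ to the average.

Moreover, $F-\overline{f'}\,\theta$ is periodic in $\theta$, so that $\langle\mathcal LF\rangle=\overline{f'}\,kv_d$. We obtain

$$
\overline{f'}\,kv_d=k^2\langle\Pi_0\mathcal L_b\psi_1\rangle+k^4\langle\Pi_0\mathcal L_b\psi_3\rangle+O(k^5). \tag{S14}
$$

The first corrector is $\psi_1=\hat\eta f'\sum_nc_nV^{(n)}z^n/n!$. It gives

$$
\mathcal L_b\psi_1=\hat\eta^2\,V(\theta+z)\sum_nB_n\frac{z^n}{n!},\qquad B_n=c_n\big(f'V^{(n)}\big)'+q\,c_{n+1}f'V^{(n+1)} .
$$

Our choice of $f$ makes $B_0=(V^{-p})'+pV^{-1-p}V'=0$, so the term of order $k^2$ in eq. (S14) vanishes. The second corrector is then

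$$
\psi_2=\sum_{n\ge1}Q_nz^n(n\mu-\mathcal G)^{-1}\hat\eta^2,\qquad Q_1=VB_1,\qquad Q_2=V'B_1+\tfrac12VB_2 .
$$

Since $G_n=\langle\hat\eta^2(n\mu-\mathcal G)^{-1}\hat\eta^2\rangle_\zeta$, we have $\langle\hat\eta\,\mathcal L_b\psi_2\rangle_\zeta=g_0+g_1z+\dots$, with

$$
g_0=qG_1VQ_1,\qquad g_1=qG_1V'Q_1+V\,(G_1Q_1'+2qG_2Q_2).
$$

By self-adjointness, $\langle\hat\eta\,(n\mu-\mathcal G)^{-1}\phi\rangle_\zeta=c_n\langle\hat\eta\,\phi\rangle_\zeta$ for every odd polynomial $\phi(\zeta)$. Consequently,

$$
\Pi_0\mathcal L_b\psi_3=V\,(g_0'+p\,g_1).
$$

By eq. (S10), this function may be averaged with the density $\rho_0\propto D^{b-1}\propto V^{p-1}$, up to an error $O(k^2)$. Integration by parts gives

$$
\begin{aligned}
\overline{V^p(g_0'+pg_1)}&=p\,\overline{V^{p+1}(G_1Q_1'+2qG_2Q_2)}\\
&=p\Big[2qG_2\,\overline{V^{p+1}Q_2}-(1+p)\,G_1\,\overline{V^pV'Q_1}\Big].
\end{aligned} \tag{S15}
$$

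The remaining averages follow from

$$
\begin{aligned}
V^{p+1}V'B_1&=-c_1(1+p)\,V'^3/V+(c_1+qc_2)\,V'V'',\\
V^{p+2}B_2&=(c_2+qc_3)\,VV'''-c_2(1+p)\,V'V'' .
\end{aligned}
$$

Since $\overline{VV'''}=-\overline{V'V''}=0$, both averages in the last line of eq. (S15) equal $-c_1(1+p)\,\overline{V'^3/V}$. Equation (S14) thus becomes

$$
v_d=k^3\,p\,c_1(1+p)\big[(1+p)G_1-2qG_2\big]\,\frac{\overline{V'^3/V}}{\overline{V^{p-1}}\;\overline{V^{-p-1}}}+O(k^4).
$$

Substituting $V=Uv$ and restoring $\tau$ gives eq. (14).
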